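\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26truemm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Stickiness and disconnectedness of nonlocal minimal surfaces
in a cylinder via the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dipierro, Onoue and Valdinoci proved that a nonlocal minimal set in a
cylinder, whose exterior datum is the complement of a slab, fills the
cylinder if the slab is thin and is disconnected if the slab is thick.

We deduce both results from a single energy estimate, obtained by applying
the triangle inequality along arithmetic progressions. The proof starts from
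the definition of minimizer and uses no result from the theory of nonlocal
minimal surfaces. In particular, it needs neither the Euler--Lagrange
equation nor a comparison principle.
\end{abstract}

\section{Introduction}

The minimizers of the fractional perimeter, first studied by Caffarelli,
Roquejoffre and Savin~\cite{CRS}, can adhere to the boundary of a convex
domain. This behavior, called stickiness, was discovered in~\cite{DSVb}.
When the fractional parameter is small, a minimizer may even fill the whole
domain, see~\cite{BLV}.

Dipierro, Onoue and Valdinoci~\cite{DOV} found a simple configuration in which
such a complete adhesion takes place for every value of the parameter: the
domain is a cylinder and the datum is the complement of a thin slab. They also
showed that the minimizers split when the slab is thick. Related questions have
since been considered for hypersurfaces with boundary~\cite{Ono} and for
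long-range Ising models~\cite{DSaV}. The purpose of this note is to give a short
and elementary proof of the two theorems of~\cite{DOV}.\medskip

The setting is as follows. Let $n\ge2$ and $s\in(0,1)$. All sets are measurable,
and $E^c:=\R^n\setminus E$. The interaction of two disjoint sets and the
$s$-perimeter of $E$ in an open set $U$ are
\[
L(A,B):=\int_A\int_B\frac{dx\,dy}{|x-y|^{n+s}},\qquad
P_s(E;U):=L(E\cap U,E^c)+L(E\setminus U,U\setminus E).
\]
As in~\cite{DOV}, a set $E$ is \emph{$s$-minimal} in an open set $\Omega$ if
$P_s(E;U)\le P_s(G;U)$ whenever $U\subset\Omega$ is open, bounded and Lipschitz
and $G\setminus U=E\setminus U$. In this case $E^c$ is $s$-minimal too. Writing
$x=(x',x_n)\in\R^{n-1}\times\R$, we take from now on
\begin{equation}\label{data}
\Omega:=\{|x'|<1\}\qquad\text{and}\qquad E_0:=\{|x_n|>M\},\quad M>0,
\end{equation}
and we let $E_M$ be any $s$-minimal set in $\Omega$ with
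$E_M\setminus\Omega=E_0\setminus\Omega$ (for existence, see~\cite{Lom}).
As usual, conclusions about $E_M$ are understood up to null sets.

For thin slabs, the result is the following.

\begin{theorem}[{\cite[Theorem 1.1]{DOV}}]\label{thin}
There is $\eps\in(0,1)$, depending only on $n$ and $s$, such that
$E_M=E_0\cup\Omega$ whenever $0<M\le\eps$. Thus $E_M$ fills the cylinder and is
connected.
\end{theorem}

For thick slabs, we state the result in a form that also locates the boundary
of $E_M$.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{DOV}}]\label{thick}
There is $\Lambda>1$, depending only on $n$ and $s$, such that, whenever
$M>\Lambda$,
\begin{equation}\label{trap}
\{|x_n|>M+\Lambda\}\subset E_M\subset\{|x_n|>M-\Lambda\}.
\end{equation}
Thus both $E_M$ and $E_M\cap\Omega$ are disconnected.
\end{theorem}

The proofs in~\cite{DOV}, which are the only ones we know of, slide a ball until
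it touches $\partial E_M$ and estimate the nonlocal mean curvature at the contact
point, with a separate computation for each theorem. They rely on the
Euler--Lagrange inequality in the viscosity sense, in the interior
\cite[Theorem~5.1]{CRS} and at the boundary \cite[Theorem~B.9]{BLV}, on the
comparison with half-spaces \cite[Corollary~5.3]{CRS}, and on an integral bound
for the region between two tangent balls \cite[Lemma~3.1]{DSVg}.

None of these tools is used here. We show directly that, \emph{if outside a
cylinder a set lies in a thin slab orthogonal to the axis, or far from the axis,
then deleting its part inside the cylinder lowers the energy}, provided that this
part is bounded. Theorem~\ref{thin} comes from applying this fact to $E_M^c$ and
$\Omega$. Theorem~\ref{thick} comes from the same fact turned by a right angle:
with respect to a wide horizontal cylinder, it is $\Omega$ that lies in a thin
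slab.

The method has some well-known relatives. Fractional energies are reduced to
lines in the work of Loss and Sloane~\cite{LS} on Hardy inequalities and in that
of Ludwig~\cite{Lud} on fractional perimeters, and nonlocal energies are
decomposed along arithmetic progressions by Gobbino~\cite{Gob}. Bounding the
perimeter from below by an affine functional which is exact at the candidate
minimizer is the principle of the nonlocal calibrations of Cabr\'e~\cite{Cab} and
Pagliari~\cite{Pag}. What seems to be new is the bound~\eqref{exit} below and its
use for both theorems.\medskip

Section~\ref{S2} contains the energy estimate and the proof of
Theorem~\ref{thin}, and Section~\ref{S3} the proof of Theorem~\ref{thick}.
Two by-products are recorded in Section~\ref{S4}.

\section{Proof of Theorem~\ref{thin}}\label{S2}

Minimality enters only through the following standard inequality
(see~\cite{CRS}): if $F$ is $s$-minimal in $\Omega$ and $A\subset F\cap\Omega$ is
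bounded, then
\begin{equation}\label{min}
L(A,F^c)\le L(A,F\setminus A).
\end{equation}
Indeed, take $U:=\Omega\cap\{|x_n|<r\}$ containing $A$. Then
\begin{equation}\label{split}
P_s(F;U)=Q+L(A,F^c)\qquad\text{and}\qquad
P_s(F\setminus A;U)=Q+L(A,F\setminus A),
\end{equation}
where $Q$ is the contribution of the pairs with no point in $A$. Since
$Q\le P_s(F;U)\le P_s(F\setminus U;U)\le L(U,U^c)<\infty$, comparing $F$ with
$F\setminus A$ gives~\eqref{min}.

Our main estimate goes in the opposite direction.

\begin{proposition}\label{key}
There are $\eps\in(0,1/2)$ and $c>0$, depending only on $n$ and $s$, with the
following property. If $F\subset\R^n$ is any set such that $A:=F\cap\Omega$ is
bounded and
\[
F\setminus\Omega\subset Z_\eps:=\{|x_n|\le\eps\}\cup\{|x'|\ge1/\eps\},
\]
then $L(A,F\setminus A)$ is finite and
\[
L(A,F^c)-L(A,F\setminus A)\ge c\,|A|.
\]
\end{proposition}

\begin{proof}
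First of all,
$L(A,F\setminus A)\le L(A,\Omega^c)\le C(n,s)\int_A(1-|x'|)^{-s}\,dx<\infty$.

For $x\in\Omega$ and $h\in\R^n$ with $h'\ne0$, let $N(x,h)\ge1$ be the number of
$k\in\mathbb Z$ such that $x+kh\in\Omega$. These integers are consecutive, by
convexity. Let $T(x,h)$ be the first of the points $x+h,\,x+2h,\dots$ that lies
outside $\Omega$, and consider the even measure
\[
d\mu_x(h):=\frac{dh}{N(x,h)\,|h|^{n+s}}.
\]

\emph{Step 1: few progressions exit in $Z_\eps$.}
We claim that $\sup_{x\in\Omega}\mu_x(\R^n)<\infty$ and that, for suitable $c$
and $\eps$,
\begin{equation}\label{mass}
\mu_x(\R^n)\ge3c\qquad\text{and}\qquad
\mu_x\{h:T(x,h)\in Z_\eps\}\le c\qquad\text{for all }x\in\Omega.
\end{equation}
Since $N(x,h)=1$ when $|h'|\ge2$, the first inequality holds with
$c:=\frac13\int_{\{|h'|\ge2\}}|h|^{-n-s}\,dh$.

For the upper bounds we may assume, by symmetry, that $x'=(a,0,\dots,0)$ with
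$0\le a<1$. The interval $\{t\in\R:|x'+th'|<1\}$ contains exactly $N=N(x,h)$
integers, so its length is at most $N+1\le2N$. Computing this length, we get
\[
N\ge\frac{\sqrt{a^2h_1^2+(1-a^2)|h'|^2}}{|h'|^2}\ge\frac{|h_1|}{|h|^2}.
\]
Hence the density of $\mu_x$ is at most
$w(h):=|h|^{-n-s}\min\{1,|h|^2/|h_1|\}$, and in polar coordinates
\[
\int_{\R^n}w
=\int_{S^{n-1}}\int_0^\infty\min\Big\{1,\frac r{|\theta_1|}\Big\}
\frac{dr}{r^{1+s}}\,d\theta
=\frac1{s(1-s)}\int_{S^{n-1}}\frac{d\theta}{|\theta_1|^{s}}<\infty.
\]

Now write $T=T(x,h)=x+kh$, with $k\ge1$. If $|T'|\ge1/\eps$, then
$|h|\ge1/\eps-1$, because $T-h\in\Omega$. Moreover, $k$ and $N$ do not depend on
$h_n$. So, for fixed $h'$, the condition $|T_n|\le\eps$ confines $h_n$ to an
interval of length $2\eps/k\le2\eps$. As the density of $\mu_x$ is a decreasing
function of $|h_n|$, its integral over this interval is at most its integral over
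$[-\eps,\eps]$. Therefore
\[
\mu_x\{h:T(x,h)\in Z_\eps\}
\le\int_{\{|h|\ge1/\eps-1\}}w+\int_{\{|h_n|\le\eps\}}w .
\]
The right-hand side does not depend on $x$ and tends to $0$ with $\eps$, which
proves~\eqref{mass}.\medskip

\emph{Step 2: the triangle inequality.}
We show that
\begin{equation}\label{exit}
L(A,F^c)-L(A,F\setminus A)\ge
\int_A\Big(\mu_x(\R^n)-2\mu_x\{h:T(x,h)\in F\}\Big)\,dx.
\end{equation}
This will finish the proof: if $T(x,h)\in F$ then
$T(x,h)\in F\setminus\Omega\subset Z_\eps$, so the integrand is at least $c$
by~\eqref{mass}.

Let $u:=\chi_F$, $v:=\chi_{F\setminus A}$ and
\[
\delta_h(x):=|u(x+h)-u(x)|-|v(x+h)-v(x)|.
\]
This quantity equals $1$ if one of the points $x$, $x+h$ is in $A$ and the other
in $F^c$, it equals $-1$ if one is in $A$ and the other in $F\setminus A$, and it
vanishes otherwise. Thus
\begin{equation}\label{diff}
L(A,F^c)-L(A,F\setminus A)
=\frac12\int_{\R^n}\int_{\R^n}\delta_h(x)\,dx\,\frac{dh}{|h|^{n+s}}.
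\end{equation}

Fix $h$ with $h'\neq0$ and let $\Omega_h:=\{z\notin\Omega:z+h\in\Omega\}$. For
$z\in\Omega_h$, put $N:=N(z+h,h)$ and $u_k:=u(z+kh)\in\{0,1\}$. The points $z+kh$
with $1\le k\le N$ lie in $\Omega$, where $v=0$, and those with $k=0$ and $k=N+1$
lie outside $\Omega$, where $v=u$. Hence, for each $j\in\{1,\dots,N\}$,
\begin{align*}
\sum_{k=0}^N\delta_h(z+kh)
&=\sum_{k=0}^N|u_{k+1}-u_k|-u_0-u_{N+1}\\
&\ge|u_j-u_0|+|u_{N+1}-u_j|-u_0-u_{N+1}
=2u_j\,(1-u_0-u_{N+1}).
\end{align*}
Averaging over $j$, we obtain
\[
\frac12\sum_{k=0}^N\delta_h(z+kh)\ge\sum_{j=1}^Nu_j\,\frac{1-u_0-u_{N+1}}{N}.
\]
We integrate this over $z\in\Omega_h$. Each $x\in\Omega$ can be written in
exactly one way as $z+jh$ with $z\in\Omega_h$ and $1\le j\le N$, and then
$N=N(x,h)$, $u_0=u(T(x,-h))$ and $u_{N+1}=u(T(x,h))$. Since $\delta_h$ has bounded
support and vanishes outside $\Omega_h\cup\Omega$, the result is
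\[
\frac12\int_{\R^n}\delta_h(x)\,dx\ge
\int_A\frac{1-u(T(x,-h))-u(T(x,h))}{N(x,h)}\,dx.
\]
We insert this in~\eqref{diff} and exchange the integrals, as we may because
$\int_A\mu_x(\R^n)\,dx<\infty$. Since $\mu_x$ is even, \eqref{exit} follows.
\end{proof}

From now on $\eps$ is as in Proposition~\ref{key}, and $\Lambda:=\eps^{-2}$.
Turning the cylinder on its side gives the following.

\begin{corollary}\label{side}
Let $F$ be $s$-minimal in $\Omega$ and let $t\in\R$. If
$F\cap\{|x_n-t|<\Lambda\}\subset\Omega$, then $F\cap\{|x_n-t|<1\}$ is a null set.
\end{corollary}

\begin{proof}
After a vertical translation, $t=0$. Let $\Phi$ be the map that exchanges $x_1$
with $x_n$ and then multiplies by $\eps$. The horizontal cylinder
$D:=\Phi^{-1}(\Omega)$ has radius $1/\eps\in(2,\Lambda)$, so
\[
\Omega\cap\{|x_n|<1\}\subset D\subset\{|x_n|<\Lambda\}.
\]
Hence $A:=F\cap D$ is a bounded subset of $\Omega$ which contains
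$F\cap\{|x_n|<1\}$. The sets $F$ and $A$ satisfy~\eqref{min} and, by scaling, so
do $\Phi(F)$ and $\Phi(A)=\Phi(F)\cap\Omega$. On the other hand, every $x\in F$
has $|x_1|<1$ or $|x_n|\ge\Lambda$, whence $\Phi(F)\subset Z_\eps$.
Proposition~\ref{key}, applied to $\Phi(F)$, forces $|A|=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thin}]
The set $F:=E_M^c$ is $s$-minimal in $\Omega$ and
$F\setminus\Omega\subset\{|x_n|\le M\}$. Corollary~\ref{side} thus applies
whenever $|t|\ge M+\Lambda$ and shows that, after discarding a null set,
\begin{equation}\label{bounded}
E_M^c\subset\{|x_n|\le M+\Lambda\}\qquad\text{for every }M>0.
\end{equation}
In particular, $A:=F\cap\Omega$ is bounded. If $M\le\eps$, then
$F\setminus\Omega\subset Z_\eps$, and Proposition~\ref{key} and~\eqref{min} give
$|A|=0$. That is, $E_M=E_0\cup\Omega$.
\end{proof}

\section{Proof of Theorem~\ref{thick}}\label{S3}

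Let $M>\Lambda$. The first inclusion in~\eqref{trap} is~\eqref{bounded}. For the
second one, note that $E_M\cap\{|x_n|<M\}\subset\Omega$ and apply
Corollary~\ref{side} to $F:=E_M$ for $|t|\le M-\Lambda$.

By~\eqref{trap}, the sets $E_M$ and $E_M\cap\Omega$ miss the slab
$\{|x_n|\le M-\Lambda\}$ and have positive measure on both sides of it. They are
therefore disconnected.\qed

\section{Further remarks on Theorem~\ref{thin}}\label{S4}

The proof of Theorem~\ref{thin} used the exterior datum only through the
inclusion $E_M^c\setminus\Omega\subset\{|x_n|\le\eps\}$. Consequently, every
$s$-minimal set in $\Omega$ that contains $\{|x_n|>\eps\}\setminus\Omega$ also
contains $\Omega$.

The argument also verifies directly that $E_0\cup\Omega$ is $s$-minimal for
$M\le\eps$, so that no existence theorem is needed in this range. Indeed, suppose
that $G$ agrees with $E_0\cup\Omega$ outside a bounded Lipschitz open set
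$U\subset\Omega$. Using Proposition~\ref{key} and the
decomposition~\eqref{split} with $F:=G^c$ and $A:=\Omega\setminus G$, we find the
quantitative inequality
\[
P_s(G;U)\ge P_s(E_0\cup\Omega;U)+c\,|\Omega\setminus G|.
\]

\begin{thebibliography}{99}
\small

\bibitem{BLV} C.~Bucur, L.~Lombardini, E.~Valdinoci,
\emph{Complete stickiness of nonlocal minimal surfaces for small values of the
fractional parameter}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{36} (2019), 655--703.

\bibitem{Cab} X.~Cabr\'e,
\emph{Calibrations and null-Lagrangians for nonlocal perimeters and an
application to the viscosity theory}, Ann. Mat. Pura Appl. \textbf{199} (2020),
1979--1995.

\bibitem{CRS} L.~Caffarelli, J.-M.~Roquejoffre, O.~Savin,
\emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. \textbf{63} (2010),
1111--1144.

\bibitem{DOV} S.~Dipierro, F.~Onoue, E.~Valdinoci,
\emph{(Dis)connectedness of nonlocal minimal surfaces in a cylinder and a
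stickiness property}, Proc. Amer. Math. Soc. \textbf{150} (2022), 2223--2237;
arXiv:2010.00798.

\bibitem{DSaV} S.~Dipierro, R.~Sabbatini, E.~Valdinoci,
\emph{Geometry of ground states in the long-range Ising model},
arXiv:2611.30604 (2026).

\bibitem{DSVg} S.~Dipierro, O.~Savin, E.~Valdinoci,
\emph{Graph properties for nonlocal minimal surfaces}, Calc. Var. Partial
Differential Equations \textbf{55} (2016), Art.~86.

\bibitem{DSVb} S.~Dipierro, O.~Savin, E.~Valdinoci,
\emph{Boundary behavior of nonlocal minimal surfaces}, J. Funct. Anal.
\textbf{272} (2017), 1791--1851.

\bibitem{Gob} M.~Gobbino,
\emph{Finite difference approximation of the Mumford--Shah functional},
Comm. Pure Appl. Math. \textbf{51} (1998), 197--228.

\bibitem{Lom} L.~Lombardini,
\emph{Approximation of sets of finite fractional perimeter by smooth sets and
comparison of local and global $s$-minimal surfaces}, Interfaces Free Bound.
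\textbf{20} (2018), 261--296.

\bibitem{LS} M.~Loss, C.~Sloane,
\emph{Hardy inequalities for fractional integrals on general domains},
J. Funct. Anal. \textbf{259} (2010), 1369--1379.

\bibitem{Lud} M.~Ludwig,
\emph{Anisotropic fractional perimeters}, J. Differential Geom. \textbf{96}
(2014), 77--93.

\bibitem{Ono} F.~Onoue,
\emph{On the shape of hypersurfaces with boundary which have zero fractional mean
curvature}, J. Geom. Anal. (2024), doi:10.1007/s12220-024-01741-3.

\bibitem{Pag} V.~Pagliari,
\emph{Halfspaces minimise nonlocal perimeter: a proof via calibrations},
Ann. Mat. Pura Appl. \textbf{199} (2020), 1685--1696.

\end{thebibliography}
\end{document}
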